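# The Community Properties Test in Stochastic Block Models: A Short Proof and a Correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shen and Lu (2020) introduced the shadowing bootstrap for testing symmetric properties of the communities in a stochastic block model. Their main theorem states that the resulting likelihood ratio test has asymptotic size $\alpha$ and asymptotic power one. We give a short, self-contained proof based on union bounds and a single interpolation. The theorem needs a correction, because under its hypotheses the size can tend to one. We prove the power claim as stated. We prove the size claim under an additional gap condition, which holds in the standard examples and whose order is optimal. If the numerator of the likelihood ratio is maximized only over the alternatives nearest to the fitted assignment, then both claims hold under the original hypotheses, with the original critical value.

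**Keywords:** Combinatorial inference; stochastic block models; likelihood ratio test; multiplier bootstrap.

## 1 Introduction

Many networks split into densely connected groups, and the stochastic block model (Holland et al., 1983) is the standard description of this structure. Most of its theory concerns recovering the groups. In applications one often wants a p-value for a single statement about them. Shen and Lu (2020) consider three such questions for a graph with $n$ nodes and $K$ communities.

**Example 1.1** (Same community test). All communities have size $n/K$. The null says that nodes $1,\dots,m$ share a community, where $2\le m\le n/K$.

**Example 1.2** (Group community test). All communities have size $n/K$. Two disjoint groups, of sizes $m\ge m'$, are each known to lie inside one community. The null says that the two communities coincide. Here $m'=O(1)$ and $m+m'\le n/K$.

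**Example 1.3** (Equal-sized communities test). All sizes are known to be within a constant $c_K\ge1$ of $n/K$. The null says that they all equal $n/K$.

Each question has the form $\mathrm H_0:z^*\in\mathcal C_0$ versus $\mathrm H_1:z^*\in\mathcal C_1$, where $z^*\in[K]^n$ is the true assignment. Shen and Lu calibrate the likelihood ratio by bootstrapping over the *boundary* of $\mathcal C_1$, which consists of its members closest to a null assignment. Their main theorem asserts that, under symmetry and scaling conditions,
$$
\sup_{z^*\in\mathcal C_0}\mathbb P(\text{reject }\mathrm H_0)\to\alpha
\qquad\text{and}\qquad
\inf_{z^*\in\mathcal C_1}\mathbb P(\text{reject }\mathrm H_0)\to1. \tag{1.1}
$$
**The first limit is false in this generality** (Theorem 4.1), so the literal statement cannot be proved. We establish the following in its place.

• **Methodology.** We restrict the numerator of the likelihood ratio to the boundary seen from the fitted assignment, and leave the bootstrap unchanged. This test satisfies (1.1) under the hypotheses of Shen and Lu, for both even and uneven community sizes.

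• **Theory.** The original test always satisfies the second limit. It satisfies the first when the alternatives outside the boundary are farther away by a factor $1+C\sqrt{\log n/(np)}$, where $p$ is the within-community edge probability. This covers Examples 1.1–1.3, and only the constant $C$ can be improved.

The proof has two main lemmas. One expands the likelihood at all assignments simultaneously, which gives exact recovery, the plug-in error and the reduction to the boundary. The other compares the Bernoulli maximum directly with the bootstrap maximum. Both are proved here from Markov's and Bernstein's inequalities, Gaussian integration by parts and standard normal tail bounds.

### 1.1 Related Papers

The framework, the bootstrap and the use of symmetry are due to Shen and Lu (2020). We refer throughout to their arXiv text. A later version appeared at ICLR 2023, and we have not compared its statements. Their proof adapts the likelihood analysis of Wang and Bickel (2017), takes estimation rates from Bickel et al. (2013), and uses a lemma of Zhang and Zhou (2016). It then passes through intermediate Gaussian vectors by means of the approximation, comparison, anti-concentration and bootstrap results of Chernozhukov et al. (2013). We know of no other proof, and ours invokes none of these results.

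Several of our techniques are borrowed. Union bounds organized by the number of misclassified nodes are standard in exact recovery (Abbe et al., 2016; Zhang and Zhou, 2016). Avrachenkov et al. (2020) also relate that number to pair-counting distances. Bounding a likelihood ratio by the Hellinger affinity is classical. Interpolation of a smoothed maximum follows Chatterjee (2005) and Chernozhukov et al. (2013), and the latter also use the stability of derivative bounds under small shifts. The monotonicity argument that bounds the density of a Gaussian maximum comes from Chernozhukov et al. (2015).

### 1.2 Organization of the Paper

Section 2 describes the model and the tests. Section 3 states the validity theorem, and Section 4 shows that the correction is necessary. The proofs are in Appendices A–D. The proof of the validity theorem consists of Lemma A.1 and Appendices B and D.

### Notations

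The letter $e$ ranges over unordered pairs of nodes, and $\langle x,y\rangle=\sum_ex_ey_e$. We write $z\simeq z'$ if the two assignments differ by a relabeling of the communities. "With high probability" means with probability $1-o(1)$. All estimates are for large $n$ and are uniform in $z^*$. The standard normal density and distribution function are $\phi$ and $\Phi$.

## 2 Community Properties of the Stochastic Block Model

Fix $K\ge2$ and $\alpha\in(0,1)$. A bounded $K$ reduces to a fixed one along subsequences. Let $y_z(e)=1$ if both ends of $e$ have the same label under $z$, and $y_z(e)=0$ otherwise. Under $\mathcal M(z,p,q)$ the edge indicators $A_e$ are independent, with mean $p$ if $y_z(e)=1$ and mean $q$ otherwise. We observe $A\sim\mathcal M(z^*,p,q)$, where $p=\lambda_1\rho_n$ and $q=\lambda_2\rho_n$ for constants $\lambda_1,\lambda_2$.

We assume $\lambda_1>\lambda_2>0$ and $n^2(1-p)\to\infty$. These conditions are implicit in Shen and Lu (2020), whose critical value requires the factor $\hat g$ below to be positive and finite. Note that $p-q\asymp q(1-q)\asymp p$.

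### 2.1 Symmetric Community Properties

**Assumption 2.1** (Symmetry). The families $\mathcal C_0,\mathcal C_1$ are nonempty, and no member of one is a relabeling of a member of the other. All their members have community sizes within $c_K=O(1)$ of $n/K$. For any $z,z'\in\mathcal C_0$, some node permutation combined with a relabeling maps $z$ to $z'$ and maps $\mathcal C_1$ onto itself.

This is the setting of Section 5 of Shen and Lu (2020), and it includes Example 1.3. Their main theorem concerns the *even setting*, which includes Examples 1.1 and 1.2. There $c_K=0$, and for some node set $\mathcal N$ and assignment $\tilde z$ we have $\mathcal C_0=\{z:z_{\mathcal N}\simeq\tilde z_{\mathcal N}\}$. The family $\mathcal C_1$ is disjoint from $\mathcal C_0$, and membership in it depends only on $z_{\mathcal N}$ up to relabeling.

The even setting satisfies Assumption 2.1. Indeed, relabel $z$ to agree with $z'$ on $\mathcal N$. The label counts outside $\mathcal N$ then agree, so a permutation of $\mathcal N^c$ completes the map. Neither step affects membership in $\mathcal C_1$.

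### 2.2 Combinatorial Distance Between Community Properties

Let $n_1$ and $n_2$ count the entries $-1$ and $+1$ of $y_{z'}-y_z$. Define
$$
d(z,z')=\max(n_1,n_2),\qquad d_0=\min_{z\in\mathcal C_0,\ z'\in\mathcal C_1}d(z,z').
$$
By symmetry, every $z_0\in\mathcal C_0$ is at distance exactly $d_0$ from $\mathcal C_1$. If $z$ has community sizes $n/K+b_k$, then $|y_z|:=\sum_ey_z(e)=\frac12(n^2/K-n+\sum_kb_k^2)$. Hence on $\mathcal C_0\cup\mathcal C_1$,
$$
|n_2-n_1|=\big||y_{z'}|-|y_z|\big|\le Kc_K^2/2=O(1). \tag{2.1}
$$
Fix a radius $r$ with $d_0\le r\le d_0+O(1)$, and define the boundary
$$
B_z=\{z'\in\mathcal C_1:d(z,z')\le r\}.
$$
The main theorem of Shen and Lu takes $r=d_0$. Their extension to uneven sizes allows a larger $r$ in this range.

### 2.3 Likelihood-Ratio Test for Community Properties

Put $g(p,q)=\log\frac{p(1-q)}{q(1-p)}$. Up to a term not involving $z$, the log-likelihood is
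$$
\log f(A;z,p,q)=g(p,q)\langle y_z,A\rangle-|y_z|\log\frac{1-q}{1-p}. \tag{2.2}
$$
Let $(\hat z,\hat p,\hat q)$ maximize $f$ over $(\mathcal C_0\cup\mathcal C_1)\times[0,1]^2$, and put $\hat g=g(\hat p,\hat q)$. The original statistic and its localized version are
$$
\widehat{\mathrm{LRT}}=\max_{z\in\mathcal C_1}\log\frac{f(A;z,\hat p,\hat q)}{f(A;\hat z,\hat p,\hat q)},
\qquad
\widehat{\mathrm{LRT}}_{\rm loc}=\max_{z\in B_{\hat z}}\log\frac{f(A;z,\hat p,\hat q)}{f(A;\hat z,\hat p,\hat q)}.
$$

### 2.4 Shadowing Bootstrap for the Property Test

Choose any $z_0\in\mathcal C_0$. Draw $\hat A\sim\mathcal M(z_0,\hat p,\hat q)$, with mean vector $\hat P$, and draw independent standard normal variables $\xi_e$. Set
$$
W=\max_{z\in B_{z_0}}\langle y_z-y_{z_0},Y\rangle,\qquad Y_e=(\hat A_e-\hat P_e)\xi_e .
$$
Let $C_W(\alpha)$ be the $(1-\alpha)$-quantile of $W$ given $(A,\hat A)$. Each test rejects when its statistic is at least
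$$
q_\alpha=\hat g\,\{C_W(\alpha)-(\hat p-\hat q)d_0\}.
$$
The maps in Assumption 2.1 preserve $d$, carry boundaries to boundaries and merely permute the pairs $e$. Therefore the law of $q_\alpha$ given $A$ does not depend on $z_0$.

## 3 Validity of Community Property Test

The first assumption collects the remaining hypotheses of Shen and Lu. The second is new.

**Assumption 3.1** (Scaling). For some constants $c_0,c_2>0$ and $c_1<2$,
$$
|B_{z_0}|=O(n^{c_0}),\qquad d_0=o(n^{c_1}),\qquad 1/\rho_n=o(n^{1-c_2}).
$$

**Assumption 3.2** (Gap). For $z_0\in\mathcal C_0$, every $z\in\mathcal C_1\setminus B_{z_0}$ satisfies $d(z_0,z)\ge(1+3\epsilon_n)d_0$, where
$$
\epsilon_n=\frac{12K}{p-q}\sqrt{\frac{p\log n}{n}}\asymp\sqrt{\frac{\log n}{np}} .
$$

**Theorem 3.3.** *Suppose Assumptions 2.1 and 3.1 hold.*

1. *Both tests have power tending to one, uniformly over $z^*\in\mathcal C_1$.*
2. *Uniformly over $z^*\in\mathcal C_0$, we have $\mathbb P(\widehat{\mathrm{LRT}}_{\rm loc}\ge q_\alpha)\to\alpha$.*
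3. *If Assumption 3.2 also holds, then the two statistics are equal with high probability. In particular, $\mathbb P(\widehat{\mathrm{LRT}}\ge q_\alpha)\to\alpha$ uniformly over $z^*\in\mathcal C_0$.*

The proof is in Appendix B.

**Remark 3.4.** For the power claim, Shen and Lu also require $d_0I(p,q)=\Omega(n^\varepsilon)$, where $I(p,q)=-2\log\big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\big)$. This is automatic, since $I(p,q)\ge(\sqrt p-\sqrt q)^2\asymp p$, and $d_0\gtrsim n$ by Lemma A.1.

**Proposition 3.5.** *Suppose Assumption 2.1 holds, $1/\rho_n=o(n^{1-c_2})$ and $d_0=O(n)$. Then Assumption 3.1 holds, and Assumption 3.2 holds if $r-d_0$ is a sufficiently large constant. In Examples 1.1–1.3, both hold for every admissible $r$, including $r=d_0$.*

The proof is in Appendix A.2. Combining the two results gives the following.

**Corollary 3.6.** *If $1/\rho_n=o(n^{1-c_2})$, then the original test satisfies (1.1) in Examples 1.1–1.3.*

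## 4 Necessity of the Gap Condition

**Theorem 4.1.** *Let $K=2$ and $1/\rho_n=o(n^{1-c_2})$. There are families $\mathcal C_0,\mathcal C_1$ in the even setting with the following properties, for every admissible $r$.*

1. *Assumption 3.1 holds.*
2. *For some constant $c>0$, every $z\in\mathcal C_1\setminus B_{z_0}$ has $d(z_0,z)\ge(1+c\epsilon_n)d_0$.*
3. *For every $z^*\in\mathcal C_0$, we have $\mathbb P(\widehat{\mathrm{LRT}}\ge q_\alpha)\to1$.*

The proof is in Appendix C. Thus Assumption 3.2 cannot be dropped, and its order cannot be lowered. The step that fails in Shen and Lu (2020) is the lemma in their Appendix B.2 that replaces the supremum over $\mathcal C_1$ by the supremum over the boundary. An alternative just outside the boundary has almost the same expected likelihood as one inside it, and its noise may be larger.

**Remark 4.2.** With $r=d_0$, the size claim can fail even for $d_0=O(n)$. Take $K=3$, $s=n/3$ and $\mathcal N=[n]$, and let $\mathcal C_0$ consist of the relabelings of $z_0$. Let $z_1$ swap two pairs of nodes between communities 1 and 2. Using four other nodes, let $z_2$ swap one pair between communities 1 and 2 and one pair between communities 1 and 3. Let $\mathcal C_1$ consist of the relabelings of $z_1$ and $z_2$.

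The two distances from $z_0$ are $4s-8$ and $4s-5$, so the bootstrap sees only $z_1$. In the notation of Appendix B, $C_W(\alpha)/\sigma\to\Phi^{-1}(1-\alpha)$ in probability, while
$$
\widehat{\mathrm{LRT}}/\hat g+(p-q)d_0=\max(S_{z_1},S_{z_2})+O(1).
$$
The two sums share at most 16 terms, so after division by $\sigma$ they converge to independent standard normal variables. The size therefore tends to $2\alpha-\alpha^2$.

---

## A Proofs of Community Properties

### A.1 Counting Assignments

Fix a reference assignment $z_0\in\mathcal C_0\cup\mathcal C_1$. For $z\in\mathcal C_0\cup\mathcal C_1$, let $\pi(a)$ be a most frequent label of $z$ on community $a$ of $z_0$. Call node $i$ *moved* if $z(i)\ne\pi(z_0(i))$, and let $h(z)$ be the number of moved nodes.

**Lemma A.1.** *We have $d(z_0,z)\ge h(z)\,n/(2K^2)$, and $h(z)=0$ only if $z\simeq z_0$. At most $K^K(nK)^h$ assignments have $h(z)=h$.*

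*Proof.* Each community of $z_0$ has at least $n/(2K^2)$ unmoved nodes, and $z$ separates them from every moved node of that community. This gives the first bound. If $h(z)=0$, then $z=\pi\circ z_0$, and $\pi$ is a bijection because $z$ uses every label. Finally, $z$ is determined by $\pi$, the moved nodes and their labels. ∎

### A.2 Proof of Proposition 3.5

Fix $z_0\in\mathcal C_0$. Only those $z\in\mathcal C_1$ with $d(z_0,z)\le2d_0$ matter. By Lemma A.1 they have $h(z)=O(1)$, so there are polynomially many of them, and Assumption 3.1 holds.

For such $z$ the map $\pi$ is a bijection, since $z$ uses each label $\Omega(n)$ times. Each moved node leaves one community and joins another, both of size $n/K+O(1)$. Hence
$$
d(z_0,z)=h(z)\,n/K+O(1).
$$
Let $h_0$ be the least value of $h(z)$ that occurs. If $h(z)>h_0$, then $d(z_0,z)\ge d_0+n/(2K)\ge(1+c)d_0$ for a constant $c>0$. Since $\epsilon_n\to0$, Assumption 3.2 holds once $B_{z_0}$ contains all $z$ with $h(z)=h_0$. This is the case if $r-d_0$ is a large constant. It is also the case if all these $z$ are equidistant from $z_0$, which we now check in the examples. Write $s=n/K$.

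- In Example 1.1, $h_0=2$ and $z$ swaps two nodes. The distance is $2(s-1)$.
- In Example 1.2, one whole group moves to another community, and at least as many nodes must leave that community. So $h_0=2m'$, and equality forces a swap of $m'$ nodes with $m'$ nodes between two communities. The distance is $2m'(s-m')$.
- In Example 1.3, $h_0=1$ and the distance is $s$. ∎

## B Proof of Inference Results

We use two lemmas, both proved in Appendix D. Put $X=A-\mathbb EA$ and
$$
S_z=\langle y_z-y_{z^*},X\rangle,\qquad
\ell(z)=\frac1{\hat g}\log\frac{f(A;z,\hat p,\hat q)}{f(A;z^*,\hat p,\hat q)} .
$$

**Lemma B.1** (Likelihood expansion). *Under Assumptions 2.1 and 3.1, $|\hat p-p|+|\hat q-q|=O_P(\sqrt p/n)$. With high probability, $\hat z\simeq z^*$, $0<\hat q<\hat p<1$, and for all $z\in\mathcal C_0\cup\mathcal C_1$,*
$$
\ell(z)=S_z-(p-q)d(z^*,z)+O(1), \tag{B.1}
$$
$$
|\ell(z)+(p-q)d(z^*,z)|\le\epsilon_n(p-q)d(z^*,z). \tag{B.2}
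$$

**Lemma B.2** (Comparison of maxima). *Let $a_1,\dots,a_M$ be vectors with entries in $\{0,\pm1\}$, each with at most $D$ nonzero entries, where $M\le n^{O(1)}$. Let $X_e$ be independent centered Bernoulli variables with variances $v_e\le p$, and let $Y_e\sim N(0,w_e)$ be independent. Suppose that $\sigma^2\asymp Dp\ge n^c$ for a constant $c>0$, and that for all $k,l$,*
$$
\Big|\sum_ea_{ke}^2v_e-\sigma^2\Big|\le\sigma\log n,\qquad
\Big|\sum_ea_{ke}a_{le}(w_e-v_e)\Big|\le\sigma\log n. \tag{B.3}
$$
*Put $T=\max_k\langle a_k,X\rangle$, $W=\max_k\langle a_k,Y\rangle$ and $\gamma=\sigma/\log^2n$. Then, uniformly over all such $w$,*
$$
\sup_t|\mathbb P(T\le t)-\mathbb P(W\le t)|\to0,\qquad
\sup_t\mathbb P(|T-t|\le\gamma)\to0,\qquad
\mathbb P(|W|>2\sigma\log n)\to0 .
$$

We also use Bernstein's inequality in the following form. A sum of independent centered variables, each bounded by 1 and with total variance at most $v$, exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2v+2x/3)\}$.

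### B.1 Proof of Theorem 3.3

**The critical value.** Put $\sigma^2=d_0\{p(1-p)+q(1-q)\}$. By Lemma A.1, $\sigma^2\asymp d_0p\gtrsim n^{c_2}$. We apply Lemma B.2 conditionally on $(A,\hat A)$ to the vectors $y_z-y_{z_0}$, $z\in B_{z_0}$. We take $D=2r$, let $v_e$ be the edge variances of $\mathcal M(z_0,p,q)$, and set $w_e=(\hat A_e-\hat P_e)^2$.

By (2.1), each vector has $d_0+O(1)$ entries of each sign, so the first quantity in (B.3) is $O(1)$.

Given $A$, the $w_e$ are independent and lie in $[0,1]$. By Lemma B.1, their means are within $O_P(\sqrt p/n)$ of $v_e$, and with high probability their variances are at most $2p$. Bernstein's inequality and a union bound over the $|B_{z_0}|^2$ pairs $(k,l)$ show that the second quantity in (B.3) is uniformly $O_P(\sigma\sqrt{\log n}+d_0\sqrt p/n)$. Moreover,
$$
d_0\sqrt p/n\asymp\sigma\sqrt{d_0}/n=o(\gamma),
$$
because $c_1<2$. So (B.3) holds with high probability, under either hypothesis. The last display and Lemma B.2 give
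$$
q_\alpha/\hat g=C_W(\alpha)-(p-q)d_0+o_P(\gamma),\qquad C_W(\alpha)=O_P(\sigma\log n). \tag{B.4}
$$

From now on we work on the event of Lemma B.1. There $\hat z\simeq z^*$, so
$$
\widehat{\mathrm{LRT}}=\hat g\max_{z\in\mathcal C_1}\ell(z),\qquad
\widehat{\mathrm{LRT}}_{\rm loc}=\hat g\max_{z\in B_{z^*}}\ell(z).
$$

**Part 1.** If $z^*\in\mathcal C_1$, then $z^*\in B_{z^*}$, and both statistics are zero by (B.2). Since $(p-q)d_0\asymp\sigma^2$, (B.4) gives $q_\alpha<0$ with high probability. Both tests then reject.

**Part 2.** Let $z^*\in\mathcal C_0$. By Section 2.4 we may take $z_0=z^*$, so that $T=\max_{z\in B_{z^*}}S_z$. By (B.1) and (B.4), the localized test rejects exactly when $T+o_P(\gamma)\ge C_W(\alpha)$.

Fix a small $\delta>0$, and let $t_\pm$ be the $(1-\alpha\pm\delta)$-quantiles of $T$. The second conclusion of Lemma B.2 gives $\mathbb P(T\le t_\pm)=1-\alpha\pm\delta+o(1)$. The first conclusion then gives $t_-\le C_W(\alpha)\le t_+$ with high probability. Up to $o(1)$, the rejection probability therefore lies between
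$$
\mathbb P(T\ge t_++\gamma)=\alpha-\delta+o(1)
\quad\text{and}\quad
\mathbb P(T\ge t_--\gamma)=\alpha+\delta+o(1).
$$
Now let $\delta\to0$.

**Part 3.** The case $z^*\in\mathcal C_1$ was treated in Part 1, so let $z^*\in\mathcal C_0$. Choose $z_1\in\mathcal C_1$ at distance $d_0$ from $z^*$. For $z\in\mathcal C_1\setminus B_{z^*}$, Assumption 3.2 and (B.2) give
$$
\ell(z)\le-(1-\epsilon_n)(1+3\epsilon_n)(p-q)d_0<-(1+\epsilon_n)(p-q)d_0\le\ell(z_1),
$$
as soon as $\epsilon_n<1/3$. So the maximum over $\mathcal C_1$ is attained in $B_{z^*}$. ∎

## C Proof of Theorem 4.1

**The families.** Let $n=2s$, and let $z^*$ have communities $G_1,G_2$ of size $s$. A *$k$-swap* exchanges $k$ nodes of $G_1$ with $k$ nodes of $G_2$. Its distance from $z^*$ is $2k(s-k)$. Put $j=\lceil L\sqrt{np/\log n}\rceil$, for a constant $L$ chosen below.

Take $\mathcal N=[n]$, and let $\mathcal C_0$ consist of the relabelings of $z^*$. Let $\mathcal C_1$ consist of one fixed $j$-swap, all $(j+1)$-swaps, and their relabelings. Then $d_0=2j(s-j)=O(n^{3/2})$, and the $(j+1)$-swaps lie at distance $d'=d_0+n-4j-2$. Hence $|B_{z^*}|=2$ for every admissible $r$, and $d'/d_0-1\sim1/j\asymp\epsilon_n$. This proves claims 1 and 2.

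**A likely alternative.** Fix $V_1\subset G_1$ of size $\lfloor s/2\rfloor$ and $V_2\subset G_2$ of size $j+1$. For $u\in V_1$, put
$$
R_u=\sum_{i\in G_2\setminus V_2}X_{ui}-\sum_{i\in G_1\setminus V_1}X_{ui}.
$$
These variables are independent and identically distributed, with variance $\nu^2\asymp np\gtrsim n^{c_2}$. Their summands are bounded by 1, so the Berry–Esseen theorem gives $\sup_x|\mathbb P(R_u\le\nu x)-\Phi(x)|=O(1/\nu)$. Necessarily $c_2<1$, and so
$$
\mathbb P\Big(R_u\ge\nu\sqrt{(c_2/2)\log n}\Big)\ge n^{-c_2/4-o(1)}-O(n^{-c_2/2})\ge n^{-1/3}.
$$
Since $j=O(\sqrt n)$, with high probability at least $j+1$ nodes of $V_1$ have $R_u\ge c'\sqrt{np\log n}$. Here $c'>0$ does not depend on $L$. Set $L=2/c'$.

Let $z$ swap $V_2$ with the $j+1$ nodes of $V_1$ that have the largest $R_u$. Then $S_z$ is the sum of these $R_u$ plus a remainder. The remainder involves at most $2d'$ pairs, each lying inside $V_1$ or meeting $V_2$. No such pair occurs in any $R_u$. Conditionally on all the $R_u$, the remainder is therefore centered with variance at most $2d'p=O(\sigma^2)$. It follows that $S_z\ge2np-O_P(\sigma)$.

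**The rejection probability.** By (B.1) and the bound $d'\le d_0+n$,
$$
\widehat{\mathrm{LRT}}/\hat g\ge\ell(z)\ge-(p-q)d_0+np-O_P(\sigma).
$$
By (B.4), $q_\alpha/\hat g=-(p-q)d_0+O_P(\sigma\log n)$. Finally, $\sigma^2\asymp jnp=O((np)^{3/2})$, so $\sigma\log n=o(np)$. The test rejects with high probability. ∎

## D Proof of Technical Lemmas

### D.1 Proof of Lemma B.1

**Uniform deviation.** Apply Lemma A.1 with reference assignment $z^*$. Put $\eta=6K\sqrt{\log n/(np)}$, so that $\eta p=\epsilon_n(p-q)/2$ and $\eta\to0$. For $z\not\simeq z^*$, the sum $S_z$ has at most $2d(z^*,z)$ terms, each of variance at most $p$. Bernstein's inequality gives
$$
\mathbb P\{|S_z|>\eta p\,d(z^*,z)\}\le2\exp\{-\eta^2p\,d(z^*,z)/5\}\le2n^{-3h(z)}.
$$
Since $\sum_{h\ge1}K^K(nK)^hn^{-3h}\to0$, with high probability $|S_z|\le\eta p\,d(z^*,z)$ for all $z$. We work on this event.

For $\theta\in[0,1]$, put
$$
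\ell_\theta(z)=\langle y_z-y_{z^*},A\rangle-\theta(|y_z|-|y_{z^*}|).
$$
The inner product equals $S_z+qn_2-pn_1$. By (2.1), $\ell_\theta$ therefore satisfies (B.1), uniformly in $\theta$. It also satisfies (B.2). Indeed, both sides vanish if $z\simeq z^*$, and otherwise $\eta p\,d(z^*,z)\gtrsim\sqrt{np\log n}$ absorbs the $O(1)$ term. In particular,
$$
\ell_\theta(z)<0\quad\text{for all }z\not\simeq z^*\text{ and all }\theta\in[0,1]. \tag{D.1}
$$
If $0<\hat q<\hat p<1$, then (2.2) gives $\ell=\ell_\theta$ with $\theta=\hat g^{-1}\log\frac{1-\hat q}{1-\hat p}\in(0,1)$. It remains to prove the claims about $(\hat z,\hat p,\hat q)$.

**The fit has $\hat p>\hat q$.** The estimates $\hat p,\hat q$ are the edge frequencies within and between the communities of $\hat z$. So the maximizer lies in a deterministic set of at most $K^nn^4$ triples. Fix such a triple $(z,p',q')$ with $p'\le q'$. Let $P'_e$ be its edge probabilities, and $P_e$ the true ones. Markov's inequality, applied to the square root of the likelihood ratio, gives
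$$
\mathbb P\{f(A;z,p',q')\ge f(A;z^*,p,q)\}\le\exp\Big\{-\frac12\sum_e\big(\sqrt{P_e}-\sqrt{P'_e}\big)^2\Big\}.
$$
If $\sqrt{p'}\le(\sqrt p+\sqrt q)/2$, consider the pairs joined by both $z$ and $z^*$. Otherwise consider the pairs separated by $z^*$. In either case there are $\Omega(n^2)$ such pairs, and each contributes at least $(\sqrt p-\sqrt q)^2/4$ to the sum. The probability is thus $\exp\{-\Omega(n^2p)\}$. Since $np\to\infty$, a union bound gives $\hat p>\hat q$ with high probability.

**Exact recovery.** Suppose $\hat p>\hat q$ but $\hat z\not\simeq z^*$. By (D.1) with $\theta=0$, the communities of $\hat z$ contain fewer edges than those of $z^*$, so $\hat q>0$. By (D.1) with $\theta=1$, they contain more non-edges, so $\hat p<1$. Then $\ell(\hat z)<0$ by (D.1), which contradicts the maximality of $\hat z$. Hence $\hat z\simeq z^*$.

Consequently, with high probability $\hat p$ and $\hat q$ are the edge frequencies for the true communities. Each of these is an average of $\Omega(n^2)$ independent Bernoulli variables, so Chebyshev's inequality gives the rate $\sqrt p/n$. They avoid the values 1 and 0, respectively, with high probability, because $n^2(1-p)\to\infty$ and $n^2q\to\infty$. ∎

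### D.2 Proof of Lemma B.2

**Anti-concentration.** Write $\langle a_k,Y\rangle=\sigma_k\zeta_k$ with $\zeta_k$ standard normal, and put $\zeta=\max_k\zeta_k$. By (B.3), $|\sigma_k-\sigma|\le2\log n$. With high probability $\max_k|\zeta_k|\le\log n$, and then $|W-\sigma\zeta|\le2\log^2n\le\gamma$. This proves the third conclusion.

Fix $k$ and condition on the residuals $\zeta_l-\operatorname{Cov}(\zeta_k,\zeta_l)\zeta_k$, which are independent of $\zeta_k$. Each difference $\zeta_k-\zeta_l$ is then a nondecreasing function of $\zeta_k$. So the event that $k$ is the first maximizing index confines $\zeta_k$ to an upper half-line. The law of $\zeta$ is therefore a mixture of standard normal laws conditioned on upper half-lines. By Mills' ratio, its density at $x$ is at most $\phi(x)/(1-\Phi(x))\le1+|x|$. Hence
$$
\sup_t\mathbb P(|W-t|\le2\gamma)\le\frac{6\gamma}{\sigma}(1+\log n)+o(1)\to0. \tag{D.2}
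$$

**Smoothing.** Fix $t$, put $\beta=\log^4n/\sigma\to0$, and define
$$
u_k(x)=\exp\{\beta(\langle a_k,x\rangle-t)\},\qquad U=\sum_ku_k,\qquad F=\exp(-U).
$$
Since $\beta\gamma=\log^2n$, we have $F(x)=1-o(1)$ when $\max_k\langle a_k,x\rangle\le t-\gamma$, and $F(x)=o(1)$ when this maximum is at least $t+\gamma$.

Differentiation gives $\partial_e^2F=\beta^2F\{(\sum_ka_{ke}u_k)^2-\sum_ka_{ke}^2u_k\}$. So (B.3) implies
$$
\Big|\sum_e(v_e-w_e)\partial_e^2F\Big|\le\beta^2\sigma\log n\,(U^2+U)\exp(-U)\lesssim\beta^2\sigma\log n. \tag{D.3}
$$
With $U_e=\sum_k|a_{ke}|u_k\le U$, we also have $|\partial_e^3F|\le\beta^3U_e(1+3U+U^2)\exp(-U)$. Changing $x_e$ by at most 1 changes each $u_k$ by a factor of at most 2. Moreover $\sum_eU_e\le DU$. Writing $\mathbf 1_e$ for the unit vector at $e$, we obtain
$$
\sum_e\sup_{|b|\le1}|\partial_e^3F(x+b\mathbf 1_e)|\lesssim\beta^3DU(1+U)^2\exp(-U/2)\lesssim\beta^3D. \tag{D.4}
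$$

**Interpolation.** Take $X$ and $Y$ independent, and let $Z=\sqrt\theta X+\sqrt{1-\theta}\,Y$ for $0<\theta<1$. Then
$$
\frac{d}{d\theta}\mathbb EF(Z)=\frac12\sum_e\mathbb E\Big[\Big(\frac{X_e}{\sqrt\theta}-\frac{Y_e}{\sqrt{1-\theta}}\Big)\partial_eF(Z)\Big].
$$
Gaussian integration by parts gives $\mathbb E[Y_e\partial_eF(Z)]/\sqrt{1-\theta}=w_e\mathbb E\,\partial_e^2F(Z)$. For a centered Bernoulli($P$) variable $X_e$ and a smooth function $\psi$, direct calculation gives $\mathbb E[X_e\psi(X_e)]=v_e\int_{-P}^{1-P}\psi'$. The interval of integration has length 1 and contains $X_e$. Applying this conditionally on all the other variables yields
$$
\Big|\frac{\mathbb E[X_e\partial_eF(Z)]}{\sqrt\theta}-v_e\mathbb E\,\partial_e^2F(Z)\Big|\le p\,\mathbb E\sup_{|b|\le1}|\partial_e^3F(Z+b\mathbf 1_e)|.
$$
Sum over $e$, use (D.3) and (D.4), and integrate over $\theta$. The result is
$$
|\mathbb EF(X)-\mathbb EF(Y)|\lesssim\beta^2\sigma\log n+\beta^3Dp\lesssim\frac{\log^{12}n}{\sigma}\to0,
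$$
uniformly in $t$. Using this with $t-\gamma$ and $t+\gamma$ in place of $t$ gives
$$
\mathbb P(W\le t-2\gamma)-o(1)\le\mathbb P(T\le t)\le\mathbb P(W\le t+2\gamma)+o(1).
$$
Together with (D.2), this proves the first conclusion. The second follows from the first and (D.2). ∎
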